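\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bg}{\bm{g}}
\newcommand{\be}{\bm{e}}
\newcommand{\p}{\partial}
\newcommand{\SB}{{\rm SB}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Error estimates for the slender body inverse problem]{A short proof of the error estimates for the slender body inverse problem}
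\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori and Ohm proved that slender body theory, after spectral truncation or $\delta$-regularization, recovers the force along a straight, periodic fiber of radius $\epsilon$ with error $O(\epsilon)$ for velocities in $H^1$ and $O(\epsilon^2)$ for velocities in $H^2$. We give a short, self-contained proof of both estimates. The exact Stokes eigenvalues are simple rational functions of three Dirichlet-to-Neumann eigenvalues of the Laplacian, and slender body theory is obtained by replacing these three numbers with their planar counterparts. The comparison then reduces to a Lipschitz estimate. The proof allows any cutoff below the blowup wavenumber and improves the dependence on $\delta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Slender body theory replaces the Stokes equations outside a fiber of radius $\epsilon$ by a one-dimensional relation between force density and fiber velocity \cite{Johnson,KR}. When the force is given, this relation was justified by Mori, Ohm, and Spirn \cite{MOS}. In the \emph{slender body inverse problem} the velocity is given instead, and the relation must be regularized because its eigenvalues change sign at wavenumbers of order $1/\epsilon$ \cite{Gotz,SU,TS}. For a straight, periodic fiber, Mori and Ohm \cite{MO} obtained convergence rates for two regularizations: spectral truncation and the $\delta$-regularization of \cite{SU,TS}.

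The proof in \cite{MO} has three stages. The exact eigenvalues are computed from two systems of inhomogeneous Bessel equations. Their growth is then controlled by sharp bounds for $K_1/K_0$ and a series of algebraic inequalities. Finally, exact and approximate eigenvalues are compared by Gr\"onwall arguments for Riccati equations, which require numerical values of Bessel functions and sign checks for polynomials of degree up to 13. The eigenvalue formulas have since been used to study filament dynamics \cite{Ohm24,Ohm25,Ohm26}. The closest later work is \cite[Lemma 2.3]{Ohm26}, whose proof expands the reciprocal eigenvalues at low wavenumber in order to compare them with resistive force theory. Such an expansion offers a way around the third stage, but it starts from the formulas of \cite{MO} and says nothing about growth.

In this paper we shorten all three stages by expressing the Stokes problem in terms of the Laplace problem. A single construction, valid in both the tangential and normal directions, gives the Stokes eigenvalues as rational functions of three Laplace eigenvalues $b_0,b_1,b_2$. The growth bound comes from the inequalities $b_0<b_1<b_2$ and $K_0<K_1$. The approximate eigenvalues turn out to be values of the \emph{same} rational functions at a nearby point, and this gives the error bound. Apart from the qualitative theory which defines the operators, we use only textbook properties of Bessel functions.

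The construction has classical sources. Bessel function solutions for a waving cylinder go back to Taylor \cite{Taylor}. We take the particular solution $r\p_r\nabla\varphi$ from the general solution of the Stokes equations in cylindrical coordinates given by Happel and Brenner \cite{HB}, and our corrector $\bw$ is an eigenfunction of the Cosserat problem of elasticity (see \cite{Mikhlin}). The ordering of the $b_j$ is a standard Sturm comparison.

\subsection{The slender body PDE and its approximations}
Let $\T=\R/2\Z$ and let $\mc{C}_\epsilon=\{r\le\epsilon\}\subset\R^2\times\T$, in cylindrical coordinates $(r,\theta,z)$. As in \cite{MO}, the zero mode is discarded throughout. We write
\[
\bv(z)=\sum_{k\ne0}\wh\bv_k e^{i\pi kz},\qquad
\norm{\bv}_{H^s(\T)}^2=2\sum_{k\ne0}(1+\pi^2k^2)^s\abs{\wh\bv_k}^2 .
\]
Given a fiber velocity $\bv\in H^{1/2}(\T)$, let $(\bu,p)$ be the finite energy solution of
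\begin{equation}\label{stokes}
-\Delta\bu+\nabla p=0,\quad \dive\bu=0\quad\text{for }r>\epsilon,\qquad \bu=\bv(z)\quad\text{at }r=\epsilon.
\end{equation}
The exact velocity-to-force map is
\begin{equation}\label{force}
\mc{L}_\epsilon^{-1}[\bv](z)=\int_0^{2\pi}(\bm{\sigma n})\big|_{r=\epsilon}\,\epsilon\,d\theta,\qquad
\bm\sigma=\nabla\bu+(\nabla\bu)^{\rm T}-p{\bf I},\quad \bm n=-\be_r .
\end{equation}
By the usual variational theory (see \cite{Galdi}), $\bu$ is unique and $\mc{L}_\epsilon^{-1}:H^{1/2}(\T)\to H^{-1/2}(\T)$ is bounded for each fixed $\epsilon$. In particular, $\mc{L}_\epsilon^{-1}$ is determined by its action on Fourier modes.

Every operator that we compare multiplies $e^{i\pi kz}\be_z$ by a \emph{tangential} eigenvalue and $e^{i\pi kz}\be_x$, $e^{i\pi kz}\be_y$ by a \emph{normal} eigenvalue. We label these by $q={\rm t},{\rm n}$ and regard them as functions of
\[
\xi=\pi\epsilon\abs{k}.
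\]
Slender body theory assigns to the velocity-to-force map the eigenvalues
\begin{equation}\label{SB}
\lambda^{\SB,{\rm t}}(\xi)=\frac{4\pi}{2L(\xi)-1},\qquad
\lambda^{\SB,{\rm n}}(\xi)=\frac{8\pi}{2L(\xi)+1},\qquad
L(\xi)=-\log(\xi/2)-\gamma,
\end{equation}
where $\gamma$ is Euler's constant. They are positive and increasing until they blow up at
\[
\xi_{\rm t}=2e^{-\gamma-1/2}\approx0.681\qquad\text{and}\qquad \xi_{\rm n}=2e^{-\gamma+1/2}\approx1.851,
\]
respectively. The \emph{truncated approximation} $(\mc{L}_\epsilon^\SB)^{-1}_{NM}$ has tangential eigenvalues $\lambda^{\SB,{\rm t}}$ for $\abs k\le N$ and normal eigenvalues $\lambda^{\SB,{\rm n}}$ for $\abs k\le M$. Its remaining eigenvalues are zero.

The \emph{$\delta$-regularized approximation} is the inverse of
\begin{equation}\label{reg}
\mc{L}_\epsilon^\delta[\bm f](z)=\frac{{\bf I}-3\be_z\be_z^{\rm T}}{8\pi}\bm f(z)
+\frac{{\bf I}+\be_z\be_z^{\rm T}}{8\pi}\bigg(2\log(\delta)\bm f(z)+\int_\R\frac{\bm f(z-z')\,dz'}{\sqrt{(z')^2+\delta^2\epsilon^2}}\bigg).
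\end{equation}
Integration over $\R$ periodizes the kernel, and the improper integral converges because $\bm f$ has mean zero. Let $K_j$ be the modified Bessel function of the second kind of order $j$. Basset's formula $K_0(a)=\int_0^\infty(y^2+a^2)^{-1/2}\cos y\,dy$, $a>0$ \cite[\S10.32]{DLMF}, shows that the eigenvalues of $(\mc{L}_\epsilon^\delta)^{-1}$ are
\begin{equation}\label{REG}
\lambda^{\delta,{\rm t}}(\xi)=\frac{4\pi}{2L_\delta(\xi)-1},\qquad
\lambda^{\delta,{\rm n}}(\xi)=\frac{8\pi}{2L_\delta(\xi)+1},\qquad
L_\delta(\xi)=\log\delta+K_0(\delta\xi).
\end{equation}

\begin{remark}
The spectra \eqref{SB} and \eqref{REG} are exactly those for which the theorems of \cite{MO} are proved; see Proposition 1.1 and Lemma 1.9 there. In particular, we follow \cite[Appendix A]{MO} in taking the logarithmic formula \eqref{SB} as the definition of the slender body spectrum, rather than the finite sums produced by the sine kernel on a single period.
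\end{remark}

\subsection{Main results}
Define
\begin{equation}\label{bj}
b_j=b_j(\xi)=-\frac{\xi K_j'(\xi)}{K_j(\xi)},\qquad j=0,1,2,
\end{equation}
and, for $\beta=(\beta_0,\beta_1,\beta_2)$, the rational functions
\begin{equation}\label{Phi}
\Phi_{\rm t}(\beta)=\frac{4\pi\beta_0}{1+\beta_1-\beta_0},\qquad
\Phi_{\rm n}(\beta)=2\pi\beta_0\bigg(1+\frac{1+\beta_1-\beta_0}{2+\beta_0-2\beta_1+\beta_2}\bigg).
\end{equation}

\begin{proposition}[Exact Stokes spectrum]\label{prop:spec}
The tangential and normal eigenvalues of $\mc{L}_\epsilon^{-1}$ are
\begin{equation}\label{exact}
\lambda^q(\xi)=\Phi_q(b_0,b_1,b_2),\qquad q={\rm t},{\rm n}.
\end{equation}
For all $\xi>0$ they satisfy
\begin{equation}\label{growth}
0<\lambda^q(\xi)<6\pi b_0(\xi)<6\pi(1+\xi).
\end{equation}
\end{proposition}

When written out in terms of $K_0,K_1,K_2$, formula \eqref{exact} agrees with \cite[Proposition 1.3]{MO}. The advantage of the present form is that, by direct substitution,
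\begin{equation}\label{same}
\lambda^{\SB,q}=\Phi_q(1/L,1,2),\qquad \lambda^{\delta,q}=\Phi_q(1/L_\delta,1,2).
\end{equation}
This leads to the two error estimates.

\begin{theorem}[Error of the truncated approximation]\label{thm:trunc}
Fix $0<C_1<\xi_{\rm t}/\pi$ and $0<C_2<\xi_{\rm n}/\pi$, and let $N=C_1/\epsilon$, $M=C_2/\epsilon$. For all $\epsilon>0$, $1\le s\le2$, and $\bv\in H^s(\T)$,
\[
\norm{\mc{L}_\epsilon^{-1}[\bv]-(\mc{L}_\epsilon^\SB)^{-1}_{NM}[\bv]}_{L^2(\T)}\le C\epsilon^s\norm{\bv}_{H^s(\T)},
\]
where $C$ depends only on $C_1$ and $C_2$.
\end{theorem}

\begin{theorem}[Error of the $\delta$-regularized approximation]\label{thm:reg}
There is an absolute constant $C$ such that, for all $\delta>\sqrt e$, $\epsilon>0$, $1\le s\le2$, and $\bv\in H^s(\T)$,
\[
\norm{\mc{L}_\epsilon^{-1}[\bv]-(\mc{L}_\epsilon^\delta)^{-1}[\bv]}_{L^2(\T)}\le C\bigg(\delta^s+\frac{1}{2\log\delta-1}\bigg)\epsilon^s\norm{\bv}_{H^s(\T)}.
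\]
\end{theorem}

The cases $s=1,2$ contain Theorems 1.4 and 1.5 of \cite{MO}, which assume $C_1\le\frac1{4\pi}$, $C_2\le\frac{73}{100\pi}$ and have $\delta^2(1+\log\delta)$ in place of $\delta^s$. We do not track numerical values of the constants, and we neither use nor reprove the sharper two-sided growth bounds of \cite{MO}. Their well-posedness estimate \cite[Theorem 1.6]{MO} follows directly from \eqref{growth}.

\begin{theorem}[Bound for the exact force]\label{thm:wp}
There is an absolute constant $C$ such that, for $0<\epsilon<1$ and $\bv\in H^1(\T)$,
\[
\norm{\mc{L}_\epsilon^{-1}[\bv]}_{L^2(\T)}\le\frac{C}{\abs{\log\epsilon}}\norm{\bv}_{H^1(\T)}.
\]
\end{theorem}

Both error estimates rest on one comparison, which is needed only near $\xi=0$.

\begin{lemma}[Comparison of Stokes eigenvalues]\label{lem:diff}
There are absolute constants $\xi_0\in(0,1)$ and $C$ such that, for $q={\rm t},{\rm n}$ and $\delta\ge1$,
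\begin{align*}
\abs{\lambda^q(\xi)-\lambda^{\SB,q}(\xi)}&\le C\xi^2&&\text{if }0<\xi\le\xi_0,\\
\abs{\lambda^q(\xi)-\lambda^{\delta,q}(\xi)}&\le C\delta^2\xi^2&&\text{if }0<\delta\xi\le\xi_0.
\end{align*}
\end{lemma}

Section \ref{sec:lap} treats the Laplace eigenvalues $b_j$. Section \ref{sec:stokes} contains the proofs of Lemma \ref{lem:diff} and the three theorems. Proposition \ref{prop:spec} is proved in Appendix \ref{app:spec}, using only Section \ref{sec:bessel}.

\section{The Laplace problem}\label{sec:lap}
At $r=\epsilon$, the operator $-r\p_r$ multiplies the decaying harmonic function $K_j(\pi\abs kr)e^{ij\theta}e^{i\pi kz}$ by $b_j(\xi)$. Thus the $b_j$ are the scaled Dirichlet-to-Neumann eigenvalues of the Laplacian outside $\mc{C}_\epsilon$. For the planar harmonic functions $L(\pi\abs kr)$, $r^{-1}e^{i\theta}$, and $r^{-2}e^{2i\theta}$, the corresponding factors are the numbers $1/L$, $1$, and $2$ appearing in \eqref{same}. In this section we compare the two triples.

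\subsection{Preliminaries: Bessel functions}\label{sec:bessel}
We use the following facts \cite[\S\S10.25, 10.29, 10.31, 10.32]{DLMF}. The formula $K_j(\xi)=\int_0^\infty e^{-\xi\cosh y}\cosh(jy)\,dy$ shows that $K_j>0$, that $K_0<K_1$, and that $K_j$ and its derivatives decay exponentially. The Bessel equation and the recurrences are
\begin{equation}\label{bessel}
\xi(\xi K_j')'=(\xi^2+j^2)K_j,\qquad -\xi K_j'=\xi K_{j+1}-jK_j=\xi K_{j-1}+jK_j .
\end{equation}
Finally, the series at the origin give
\begin{equation}\label{series}
K_0(\xi)=L(\xi)+O\big(\xi^2L(\xi)\big),\qquad \xi K_1(\xi)=1+O\big(\xi^2L(\xi)\big)\qquad\text{as }\xi\to0 .
\end{equation}

\begin{lemma}[Ordering of Laplace eigenvalues]\label{lem:order}
For all $\xi>0$,
\begin{gather}
\xi<b_0<b_1<1+\xi,\qquad b_1<b_2,\label{order}\\
0<b_2-2<b_1-1=\xi^2/b_0 .\label{b12}
\end{gather}
Moreover, $b_0(\xi)/\xi$ is decreasing.
\end{lemma}

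\begin{proof}
The Wronskian
\[
W=\xi(K_jK_{j+1}'-K_{j+1}K_j')=(b_j-b_{j+1})K_jK_{j+1}
\]
tends to zero at infinity, and $\xi W'=(2j+1)K_jK_{j+1}>0$ by \eqref{bessel}. Hence $W<0$, so that $b_0<b_1<b_2$. The recurrences give
\[
b_0=\frac{\xi K_1}{K_0},\qquad b_1-1=\frac{\xi K_0}{K_1}=\frac{\xi^2}{b_0},\qquad b_2-2=\frac{\xi K_1}{K_2}=\frac{\xi^2}{1+b_1}.
\]
These identities yield \eqref{b12} and, since $K_0<K_1$, the rest of \eqref{order}. The logarithmic derivative of $b_0/\xi=K_1/K_0$ is $(b_0-b_1)/\xi<0$.
\end{proof}

\subsection{Low wavenumber behavior}
Since \eqref{b12} already compares $(b_1,b_2)$ with $(1,2)$, only $b_0$ needs to be expanded.

\begin{lemma}[Comparison of Laplace eigenvalues]\label{lem:lap}
There are absolute constants $\xi_0\in(0,1)$ and $C$ such that, whenever $\delta\ge1$ and $0<\delta\xi\le\xi_0$,
\[
\abs{b_0(\xi)-\frac1{L(\xi)}}\le C\xi^2,\qquad \abs{b_0(\xi)-\frac1{L_\delta(\xi)}}\le C\delta^2\xi^2 .
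\]
\end{lemma}

\begin{proof}
For small $\xi_0$ we have $1\le L(\delta\xi)=L(\xi)-\log\delta\le L(\xi)$. Writing $L=L(\xi)$, we obtain from \eqref{series}
\[
b_0=\frac{1+O(\xi^2L)}{L\,(1+O(\xi^2))}=\frac1L+O(\xi^2),\qquad
L_\delta(\xi)=L+O\big(\delta^2\xi^2L(\delta\xi)\big)=L\,\big(1+O(\delta^2\xi^2)\big),
\]
with absolute implied constants. If $\xi_0$ is small enough, the second relation gives $1/L_\delta=1/L+O(\delta^2\xi^2)$.
\end{proof}

\section{The Stokes problem}\label{sec:stokes}
We now pass from the $b_j$ to the Stokes eigenvalues, and from these to the operators.

\subsection{Proof of Lemma \ref{lem:diff}: comparison of eigenvalues}
\begin{proof}
By \eqref{Phi}, $\Phi_q(\beta)=\beta_0G_q(\beta)$, where $G_q$ is a rational function whose denominator equals $2$ at $(0,1,2)$. Fix a closed ball $Q$ about this point on which $G_{\rm t}$ and $G_{\rm n}$ are bounded and Lipschitz. If $\beta$ and $(\alpha,1,2)$ lie in $Q$, then
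\begin{equation}\label{lip}
\begin{aligned}
\abs{\Phi_q(\beta)-\Phi_q(\alpha,1,2)}
&\le\abs{\beta_0-\alpha}\abs{G_q(\alpha,1,2)}+\abs{\beta_0}\abs{G_q(\beta)-G_q(\alpha,1,2)}\\
&\le C\abs{\beta_0-\alpha}+C\abs{\beta_0}\big(\abs{\beta_1-1}+\abs{\beta_2-2}\big).
\end{aligned}
\end{equation}
Take $\beta=(b_0,b_1,b_2)$ and $\alpha=1/L$ or $\alpha=1/L_\delta$. After decreasing $\xi_0$, independently of $\delta$, both points lie in $Q$: this follows from Lemma \ref{lem:lap}, the bounds $0<b_2-2<b_1-1<\xi$, and $1/L(\xi)\to0$ as $\xi\to0$.

By \eqref{exact} and \eqref{same}, the left side of \eqref{lip} is the difference to be estimated. The first term on the right is bounded by Lemma \ref{lem:lap}, and the second is at most $2C\xi^2$ by \eqref{b12}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:trunc}--\ref{thm:wp}: operator estimates}
By Parseval's identity, an operator whose tangential and normal eigenvalues are bounded in modulus by $A\xi^s=A\epsilon^s\abs{\pi k}^s$ maps $H^s(\T)$ to $L^2(\T)$ with norm at most $A\epsilon^s$. It therefore suffices to bound eigenvalues.

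\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Let $c=\pi C_1$ if $q={\rm t}$ and $c=\pi C_2$ if $q={\rm n}$, and set $\xi_1=\min(\xi_0,c)<1$. The eigenvalues of the error operator are
\[
m(\xi)=\lambda^q(\xi)-\mathbf 1_{\{\xi\le c\}}\lambda^{\SB,q}(\xi).
\]
For $\xi\le\xi_1$, Lemma \ref{lem:diff} gives $\abs{m(\xi)}\le C\xi^2\le C\xi^s$. Since $c<\xi_q$, the function $\lambda^{\SB,q}$ is bounded on $(0,c]$. Hence for $\xi>\xi_1$, \eqref{growth} gives $\abs{m(\xi)}\le C(1+\xi)\le2C(\xi/\xi_1)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $m=\lambda^q-\lambda^{\delta,q}$ and $\eta=2\log\delta-1>0$. For $\delta\xi\le\xi_0$, Lemma \ref{lem:diff} gives $\abs{m(\xi)}\le C(\delta\xi)^2\le C(\delta\xi)^s$. Since $K_0>0$, we have $0<\lambda^{\delta,q}<8\pi/\eta$ by \eqref{REG}. Hence for $\delta\xi>\xi_0$, \eqref{growth} gives
\[
\abs{m(\xi)}\le8\pi(1+\xi+\eta^{-1})\le C(1+\eta^{-1})(\delta\xi)^s .
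\]
To finish, note that $\delta^s/\eta\le\delta^s+e^2/\eta$, because $\eta\ge1$ when $\delta\ge e$ and $\delta^s\le e^2$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Since $b_0(\xi)/\xi$ decreases, \eqref{growth} gives $0<\lambda^q(\pi\epsilon\abs k)\le6\pi\abs k\,b_0(\pi\epsilon)$ for $\abs k\ge1$. The function $\abs{\log\epsilon}\,b_0(\pi\epsilon)$ is continuous on $(0,1]$ and tends to $1$ as $\epsilon\to0$ by Lemma \ref{lem:lap}, so it is bounded.
\end{proof}

\begin{remark}
The Laplace versions of these theorems \cite[Theorems 2.3--2.5]{MO} concern the eigenvalues $2\pi b_0$, $2\pi/L$, and $2\pi/L_\delta$. The same three proofs apply with Lemma \ref{lem:lap} in place of Lemma \ref{lem:diff}, for any cutoff $0<c<2e^{-\gamma}$ and with $\eta=\log\delta$, $\delta>1$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:spec}: calculation of the Stokes spectrum}\label{app:spec}
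By \eqref{order} we have $0<b_1-b_0<1$ and $b_2-b_1>0$. Therefore
\begin{equation}\label{denom}
1<1+b_1-b_0<2,\qquad 2+b_0-2b_1+b_2=2-(b_1-b_0)+(b_2-b_1)>1 .
\end{equation}
Together with $0<b_0<1+\xi$, this shows that \eqref{growth} follows from \eqref{exact}.

It remains to prove \eqref{exact}. By complex conjugation and rotation about the axis, we need only consider the data $e^{i\pi kz}\be$ with $k>0$ and $\be=\be_z$ or $\be_x$. Dilating space by the factor $\pi k$ leaves the force \eqref{force} unchanged, since stress and circumference scale inversely. We may thus take the radius to be $\xi$ and the data to be $e^{iz}\be$.

\subsection{Calculation of the flow}
Write $\nabla_\perp$ and $\Delta_\perp$ for the gradient and Laplacian in $(x,y)$, and let $D=r\p_r=x\p_x+y\p_y$ act on Cartesian components. The product rule gives
\begin{equation}\label{comm}
\Delta D=D\Delta+2\Delta_\perp,\qquad \dive D\nabla=D\Delta+\Delta_\perp .
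\end{equation}
Say that a scalar or vector field $g$ has \emph{order $j$} if each Cartesian component is a linear combination of $K_j(r)e^{\pm ij\theta}e^{iz}$. For such a field, \eqref{bessel} and \eqref{bj} give
\begin{equation}\label{orderj}
\Delta g=0,\qquad \Delta_\perp g=g,\qquad (D+b_j)g=0\ \text{ at }r=\xi,
\end{equation}
where $b_j=b_j(\xi)$ is a constant.

The harmonic extension of the data is $\psi\be$, where $\psi=K_0(r)e^{iz}/K_0(\xi)$. We must correct its divergence $\varphi=\be\cdot\nabla\psi$, which also satisfies $\Delta\varphi=0$ and $\Delta_\perp\varphi=\varphi$. To do so, split $\nabla\varphi=\bg_0+\bg_1+\bg_2$ as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|ccc|ccc}
\be&\varphi&\bg_0&\bg_1&\bg_2&\dive\bg_0&\dive\bg_1&\dive\bg_2\\ \hline
\be_z&i\psi&-\psi\be_z&\nabla_\perp\varphi&0&-\varphi&\varphi&0\\
\be_x&\cos\theta\,\p_r\psi&\frac12\psi\be_x&i\varphi\be_z&\nabla_\perp\varphi-\frac12\psi\be_x&\frac12\varphi&-\varphi&\frac12\varphi
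\end{array}
\]
Each $\bg_j$ has order $j$. This is clear for $\bg_0$, and for $\bg_1$ it follows from $K_0'=-K_1$. For $\bg_2$, \eqref{bessel} gives $(\p_x+i\p_y)^2K_0(r)=K_2(r)e^{2i\theta}$ and $\Delta_\perp K_0(r)=K_0(r)$, so that
\[
\nabla_\perp\p_xK_0-\tfrac12K_0\be_x=\tfrac12K_2\,(\cos2\theta\,\be_x+\sin2\theta\,\be_y).
\]

Now define the corrector
\[
\bw=\sum_{j=0}^2(D+b_j)\bg_j=D\nabla\varphi+\sum_{j=0}^2b_j\bg_j .
\]
It vanishes at $r=\xi$ by \eqref{orderj}. By \eqref{comm} and the table,
\[
\Delta\bw=2\nabla\varphi,\qquad \dive\bw=a\varphi,\qquad
a=\begin{cases}1-b_0+b_1,&\be=\be_z,\\ 1+\frac12b_0-b_1+\frac12b_2,&\be=\be_x,\end{cases}
\]
and $a>0$ by \eqref{denom}. Consequently
\begin{equation}\label{solution}
\bu=\psi\be-\frac{\bw}{a},\qquad p=-\frac{2\varphi}{a}
\end{equation}
solves the Stokes equations with $\bu=e^{iz}\be$ at $r=\xi$. It decays exponentially with its derivatives, so it is the finite energy solution.

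\subsection{Calculation of the force}
Here all fields are evaluated at $r=\xi$, and $\langle\cdot\rangle$ denotes the mean over $\theta$. With $(\nabla\bu)_{lm}=\p_mu_l$, the boundary condition gives $\nabla\bu=ie^{iz}\be\,\be_z^{\rm T}+(\p_r\bu)\be_r^{\rm T}$. This matrix has trace zero, so $\p_r\bu\cdot\be_r=-ie^{iz}\be\cdot\be_z$ and
\[
(\nabla\bu)^{\rm T}\be_r=ie^{iz}\big((\be\cdot\be_r)\be_z-(\be\cdot\be_z)\be_r\big).
\]
This expression is linear in $\be_r$ and so has mean zero. The force \eqref{force} is therefore $\bm f=2\pi\langle-D\bu+\xi p\,\be_r\rangle$.

Fields of order $1$ or $2$ and their radial derivatives have mean zero, so only $\bg_0$ contributes to $\langle D\bw\rangle$. Using $D^2\bg_0=\xi^2\bg_0$ from \eqref{bessel}, $D\bg_0=-b_0\bg_0$ from \eqref{orderj}, and $\xi^2=b_0(b_1-1)$ from \eqref{b12}, we find
\[
\langle D\bw\rangle=D(D+b_0)\bg_0=(\xi^2-b_0^2)\bg_0=b_0(b_1-b_0-1)\bg_0 .
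\]
Substituting \eqref{solution} now gives
\[
\frac{\bm f}{2\pi}=b_0e^{iz}\be+\frac{b_0(b_1-b_0-1)}{a}\,\bg_0-\frac2a\langle\xi\varphi\,\be_r\rangle .
\]

If $\be=\be_z$, then $\bg_0=-e^{iz}\be$, $b_1-b_0-1=a-2$, and $\langle\xi\varphi\,\be_r\rangle=0$. Hence $\bm f=\lambda^{\rm t}e^{iz}\be$ with
\[
\frac{\lambda^{\rm t}}{2\pi}=b_0-\frac{b_0(a-2)}{a}=\frac{2b_0}{1+b_1-b_0}.
\]
If $\be=\be_x$, then $\bg_0=\frac12e^{iz}\be$ and $\xi\varphi=-b_0e^{iz}\cos\theta$, so that $\langle\xi\varphi\,\be_r\rangle=-\frac12b_0e^{iz}\be$. Hence $\bm f=\lambda^{\rm n}e^{iz}\be$ with
\[
\frac{\lambda^{\rm n}}{2\pi}=b_0+\frac{b_0(b_1-b_0-1)}{2a}+\frac{b_0}{a}=b_0\bigg(1+\frac{1+b_1-b_0}{2+b_0-2b_1+b_2}\bigg).
\]
These are the formulas \eqref{exact}. \qed

\begin{thebibliography}{99}

\bibitem{Galdi}
G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

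\bibitem{Gotz}
T.~G\"otz, \emph{Interactions of fibers and flow: asymptotics, theory and numerics}, Ph.D. thesis, Universit\"at Kaiserslautern, 2000.

\bibitem{HB}
J.~Happel and H.~Brenner, \emph{Low Reynolds Number Hydrodynamics}, Prentice-Hall, 1965.

\bibitem{Johnson}
R.~E. Johnson, An improved slender-body theory for Stokes flow, \emph{J. Fluid Mech.} 99 (1980), 411--431.

\bibitem{KR}
J.~B. Keller and S.~I. Rubinow, Slender-body theory for slow viscous flow, \emph{J. Fluid Mech.} 75 (1976), 705--714.

\bibitem{Mikhlin}
S.~G. Mikhlin, The spectrum of a family of operators in the theory of elasticity, \emph{Russian Math. Surveys} 28 (1973), no.~3, 45--88.

\bibitem{MO}
Y.~Mori and L.~Ohm, Accuracy of slender body theory in approximating force exerted by thin fiber on viscous fluid, \emph{Stud. Appl. Math.} 147 (2021); arXiv:2008.06829. Statement numbers refer to the arXiv version of August 2020.

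\bibitem{MOS}
Y.~Mori, L.~Ohm, and D.~Spirn, Theoretical justification and error analysis for slender body theory, \emph{Comm. Pure Appl. Math.} 73 (2020), 1245--1314.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, Chapter 10, \url{https://dlmf.nist.gov/10}.

\bibitem{Ohm24}
L.~Ohm, A free boundary problem for an immersed filament in 3D Stokes flow, arXiv:2404.04737, 2024.

\bibitem{Ohm25}
L.~Ohm, The slender body free boundary problem, arXiv:2509.16800, 2025.

\bibitem{Ohm26}
L.~Ohm, A nonlocal curve evolution for an immersed elastic filament: global existence and convergence to resistive force theory, arXiv:2604.09496, 2026.

\bibitem{SU}
M.~J. Shelley and T.~Ueda, The Stokesian hydrodynamics of flexing, stretching filaments, \emph{Phys. D} 146 (2000), 221--245.

\bibitem{Taylor}
G.~I. Taylor, The action of waving cylindrical tails in propelling microscopic organisms, \emph{Proc. Roy. Soc. London Ser. A} 211 (1952), 225--239.

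\bibitem{TS}
A.-K. Tornberg and M.~J. Shelley, Simulating the dynamics and interactions of flexible fibers in Stokes flows, \emph{J. Comput. Phys.} 196 (2004), 8--40.

\end{thebibliography}

\end{document}
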